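\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of $H^2$-regularity for a transmission problem]{A short proof of $H^2$-regularity for a two-dimensional transmission problem with geometric constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of a theorem of Lauren\c{c}ot and Walker on the piecewise $H^2$-regularity of solutions to a planar transmission problem whose interface may touch the outer boundary. After the coefficient is smoothed, one application of Green's formula on the whole domain bounds the tangential derivative and the normal flux in $H^1$, and the cusps of the subdomains play no role. The original statement contains a sign condition on the slope of the interface at its endpoints. This sign has to be reversed, and the corrected condition is shown to be both sufficient and necessary.
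\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec.intro}
%%%%%%%%%%%%%%%%

This note gives an elementary proof of the regularity theorem of Lauren\c{c}ot and Walker \cite{LW21} for a transmission problem in which the interface is the graph of an $H^2$-function that may rest on the bottom of the domain.

Fix $L,H,d>0$ and put $D:=(-L,L)$. A function $u\in C^1(\bar D)$ with $u\ge -H$ determines the domain
$$
\Omega(u):=\{(x,z)\in D\times\R\,:\,-H<z<u(x)+d\}\,,
$$
which is made up of the two layers and the interface
\begin{gather*}
\Omega_1(u):=\Omega(u)\cap\{z<u(x)\}\,,\qquad \Omega_2(u):=\Omega(u)\cap\{z>u(x)\}\,,\\
\Sigma(u):=\Omega(u)\cap\{z=u(x)\}\,.
\end{gather*}
Let $\sigma_1\ne\sigma_2$ be positive numbers, and let $\sigma=\sigma^u$ be equal to $\sigma_1$ below the graph of $u$ and to $\sigma_2$ above it. The problem reads
\begin{subequations}\label{psi}
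\begin{align}
\dv(\sigma\nabla\psi_u)&=0\quad\text{in }\ \Omega(u)\,,\label{psia}\\
\llbracket\psi_u\rrbracket=\llbracket\sigma\nabla\psi_u\rrbracket\cdot\nu&=0\quad\text{on }\ \Sigma(u)\,,\label{psib}\\
\psi_u&=h_u\quad\text{on }\ \partial\Omega(u)\,.\label{psic}
\end{align}
\end{subequations}
Here $\nu$ is the upward unit normal, $\llbracket\cdot\rrbracket$ is the trace from $\Omega_1(u)$ minus the trace from $\Omega_2(u)$, and the data $h_u$ are described in Section~\ref{sec.bv}.

Problem \eqref{psi} governs the electrostatic potential in a microelectromechanical device, in which an elastic plate $\Omega_2(u)$ may touch a ground plate at $z=-H$, see \cite{LW18,LW22}. There are two obstacles to the regularity of $\psi_u$. First, $\Omega_1(u)$ has cusps, and possibly infinitely many components, when $u$ reaches the value $-H$. Other transmission problems with cusps are treated in \cite{CN07,LW20}. Second, the interface meets the lateral boundary, and the regularity at such a point depends on the angle of contact \cite{Dr13,Ke71,Lem77}. The condition we impose on this angle is
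\begin{equation}\label{sign}
\pm(\sigma_2-\sigma_1)\,v'(\pm L)\le 0\,.
\end{equation}
It says that, at both ends of $\Sigma(v)$, the layer with the larger coefficient occupies an angle of at most $\pi/2$. Accordingly, we set
$$
\bar{\mathcal S}:=\{v\in H^2(D)\cap H_0^1(D)\,:\,v\ge -H\text{ and $v$ satisfies \eqref{sign}}\}\,.
$$

\begin{theorem}\label{Thm1}
Assume \eqref{h} below.
\begin{itemize}
\item[(a)] If $u\in\bar{\mathcal S}$, then \eqref{psi} has exactly one variational solution $\psi_u\in h_u+H_0^1(\Omega(u))$. Its restriction $\psi_{u,i}$ to $\Omega_i(u)$ lies in $H^2(\Omega_i(u))$ for $i=1,2$, and \eqref{psi} holds in the strong sense.
\item[(b)] For each $\kappa>0$ there is $c(\kappa)>0$ such that
$$
\|\psi_u\|_{H^1(\Omega(u))}+\|\psi_{u,1}\|_{H^2(\Omega_1(u))}+\|\psi_{u,2}\|_{H^2(\Omega_2(u))}\le c(\kappa)
$$
whenever $u\in\bar{\mathcal S}$ and $\|u\|_{H^2(D)}\le\kappa$.
\end{itemize}
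\end{theorem}

This is \cite[Theorem~1.1]{LW21} with one correction. The condition printed there is $\pm\llbracket\sigma\rrbracket v'(\pm L)\le0$ with $\llbracket\sigma\rrbracket=\sigma_1-\sigma_2$, which is \emph{opposite} to \eqref{sign}. Both conditions hold in the clamped case $v'(\pm L)=0$. Every other function admitted by the printed condition violates \eqref{sign}, and for each of them the printed statement is false, already for the boundary values of \cite[Example~2.1]{LW21}:

\begin{proposition}\label{Pnec}
Let $u\in H^2(D)\cap H_0^1(D)$ with $u\ge -H$ violate \eqref{sign}, and let $h_u$ be as in Example~\ref{ex} below. Then $\psi_{u,i}\notin H^2(\Omega_i(u))$ for at least one $i\in\{1,2\}$.
\end{proposition}

Thus Theorem~\ref{Thm1} covers every $u$ for which its conclusion is true for all admissible data. In \cite{LW21} the sign is used only when \cite{Lem77} is invoked, in the proof of Proposition~4.1 of that paper.

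\medskip

The proof in \cite{LW21} starts from the piecewise $H^2$-regularity theory of \cite{Lem77} for smoother interfaces without contact. Each layer is then mapped to a rectangle, and an identity for the second derivatives is derived from a density theorem for pairs of functions with a discontinuous boundary constraint. The resulting interface terms are estimated in fractional Sobolev spaces, and the general case is reached by $\Gamma$-convergence.

None of these tools is needed here. We replace $\sigma$ by a smooth monotone function of $z-u(x)$, so that there is no interface, and we work on the whole of $\Omega(u)$, which is a Lipschitz domain whether or not there is contact. The derivative along the vertical translates of the graph of $u$ and the flux across them solve a system of Cauchy--Riemann type. Squaring this system controls their gradients up to a Jacobian, whose integral is a boundary term, and \eqref{sign} says that the lateral part of this term is non-negative. This is done in Section~\ref{sec.smooth}. The smoothing is removed in Section~\ref{sec.gen} with the help of an energy argument from Section~\ref{sec.vs}. The only regularity result quoted in the proof of Theorem~\ref{Thm1} is the classical one for smooth coefficients on a rectangle, and it is used only qualitatively. Proposition~\ref{Pnec} is independent of the rest and is proved in Appendix~\ref{sec.nec}.

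Several ingredients have been used before. That tangential derivatives and normal fluxes are the regular quantities in layered media is well known, see \cite{CKV86,Do12}. A version of this pair and its Jacobian appears in \cite[Lemma~4.3]{LW21}, following \cite{Lem77} and \cite[Section~4.3.1]{Gr85}, and the plan of proving bounds in terms of $\|u\|_{H^2(D)}$ for smooth $u$ and passing to the limit is that of \cite{LW20,LW21}. Druet \cite{Dr13} obtains square integrable second derivatives for an interface that intersects the boundary, under a compatibility condition on the angle. To our knowledge, the idea of combining such a condition with a regularization of the coefficient is his. What we add is a choice of frame and of smoothing for which contact, curvature in $L_2$, and the endpoints are all handled by one short computation.

The same tools give the continuous dependence on $u$ stated in \cite[Theorem~1.3]{LW21}.

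\begin{theorem}\label{Thm2}
Assume \eqref{h} and \eqref{hcont} below. Let $(u_n)_{n\ge1}$ be a sequence in $\bar{\mathcal S}$ which is bounded in $H^2(D)$ and converges in $H^1(D)$ to $u\in\bar{\mathcal S}$. Put $M:=d+\sup_n\|u_n\|_{L_\infty(D)}$. Then
\begin{subequations}
\begin{align}
\psi_{u_n}-h_{u_n}&\to\psi_u-h_u&&\text{in }\ H^1(D\times(-H,M))\,,\label{y1}\\
\psi_{u_n,i}&\rightharpoonup\psi_{u,i}&&\text{in }\ H^2(U_i)\,,\label{y2}\\
\nabla\psi_{u_n,2}(\cdot,u_n+\eta)&\to\nabla\psi_{u,2}(\cdot,u+\eta)&&\text{in }\ L_r(D,\R^2)\,,\label{y3}
\end{align}
\end{subequations}
for all open sets $U_i\Subset\Omega_i(u)$, $i=1,2$, all $\eta\in\{0,d\}$, and all $r\in[1,\infty)$.
\end{theorem}

\paragraph{\textbf{Notation}}
A subscript $i\in\{1,2\}$ on a function defined in $\Omega(v)$ indicates its restriction to $\Omega_i(v)$. Elements of $H_0^1(\Omega(v))$ are extended by zero, and $\Omega_M:=D\times(-H,M)$. Constants $c$ may depend on $L$, $H$, $d$, $\sigma_1$, $\sigma_2$, and constants $c(\kappa)$ also on $\kappa$. The constant in Theorem~\ref{Thm1} depends in addition on the one in \eqref{hc}. Since our approximations need not vanish at $\pm L$, we also use the set
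$$
\mathcal V:=\{v\in H^2(D)\,:\,v\ge -H\}\,.
$$

%%%%%%%%%%%%%%%%
\section{The Boundary Values}\label{sec.bv}
%%%%%%%%%%%%%%%%

The hypotheses on the data are taken from \cite[Section~2]{LW21}. With each $v\in\bar{\mathcal S}$ comes a function $h_v:D\times(-H,\infty)\to\R$ such that
\begin{subequations}\label{h}
\begin{gather}
h_v\in H^1(\Omega(v))\,,\qquad h_{v,i}\in H^2(\Omega_i(v))\,,\quad i=1,2\,,\label{ha}\\
\llbracket h_v\rrbracket=\llbracket\sigma\nabla h_v\rrbracket\cdot\nu=0\quad\text{on }\ \Sigma(v)\,,\label{hb}\\
\|h_{v,1}\|_{H^2(\Omega_1(v))}+\|h_{v,2}\|_{H^2(\Omega_2(v))}\le c(\kappa)\quad\text{if }\ \|v\|_{H^2(D)}\le\kappa\,.\label{hc}
\end{gather}
\end{subequations}
For Theorem~\ref{Thm2} only, we require that
\begin{equation}\label{hcont}
h_{v_n}\to h_v\quad\text{in }\ H^1(\Omega_M)\,,\qquad M:=d+\sup_n\|v_n\|_{L_\infty(D)}\,,
\end{equation}
whenever $v_n,v\in\bar{\mathcal S}$ and $v_n\to v$ in $H^1(D)$.

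\begin{example}\label{ex}
The functions $h_v(x,z):=\big(\min\{d,(z-v(x))_+\}\big)^2$ satisfy \eqref{h} and \eqref{hcont}, whether or not \eqref{sign} holds. This is the explicit choice in \cite[Example~2.1]{LW21}, with potential $d^2$ on the top.
\end{example}

%%%%%%%%%%%%%%%%
\section{Variational Solution to \eqref{psi}}\label{sec.vs}
%%%%%%%%%%%%%%%%

Let $v\in\mathcal V$ with $\|v\|_{H^2(D)}\le\kappa$. Since $v+H+d\ge d$ and $H^2(D)\hookrightarrow C^1(\bar D)$, the map
\begin{equation}\label{T}
T_v(x,\eta):=\big(x,-H+\eta\,(v(x)+H+d)\big)
\end{equation}
is a $C^1$-diffeomorphism from the closure of $\mathcal R:=D\times(0,1)$ onto that of $\Omega(v)$, and the first derivatives of $T_v$ and $T_v^{-1}$ are bounded by $c(\kappa)$. The domain $\Omega(v)$ is Lipschitz. As it lies in the strip $D\times\R$, Poincar\'e's inequality holds in $H_0^1(\Omega(v))$ with a constant depending only on $L$.

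\subsection{Reduction to Zero Boundary Values}

A variational solution to \eqref{psi} is a weak solution to \eqref{psia} in $h_u+H_0^1(\Omega(u))$ or, equivalently, a minimizer of $\int_{\Omega(u)}\sigma|\nabla\psi|^2\,\rd(x,z)$ on this set.

\begin{lemma}\label{L1}
Let $v\in\bar{\mathcal S}$. The variational solution $\psi_v$ exists and is unique, and $\chi_v:=\psi_v-h_v\in H_0^1(\Omega(v))$ satisfies
\begin{equation}\label{chi}
-\dv(\sigma\nabla\chi_v)=\dv(\sigma\nabla h_v)=f_v\quad\text{in }\ \mathcal D'(\Omega(v))\,,
\end{equation}
where $f_v\in L_2(\Omega(v))$ equals $\sigma_i\Delta h_{v,i}$ on $\Omega_i(v)$.
\end{lemma}

\begin{proof}
Existence, uniqueness, and the first equality follow from the Lax--Milgram theorem. The second equality is a local statement, which is clear away from $\Sigma(v)$. Near any of its points, $\Sigma(v)$ is a $C^1$-graph with $\Omega_1(v)$ on one side and $\Omega_2(v)$ on the other. There we integrate by parts on both sides, and the interface terms cancel by \eqref{hb}.
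\end{proof}

\subsection{$H^1$-Stability}

The following standard argument allows us to vary the domain and the coefficient at the same time.

\begin{lemma}\label{Lstab}
Let $v_n,v\in\mathcal V$ with $v_n\to v$ uniformly, and let $\Omega_M$ contain all $\Omega(v_n)$. Let $\gamma_n$ be measurable functions with values between $\sigma_1$ and $\sigma_2$ such that $\gamma_n\to\sigma=\sigma^v$ a.e.\ in $\Omega_M$, and let $f_n\to f$ in $H^{-1}(\Omega_M)$. If $\chi_n\in H_0^1(\Omega(v_n))$ and $\chi\in H_0^1(\Omega(v))$ solve
$$
-\dv(\gamma_n\nabla\chi_n)=f_n\ \text{ in }\Omega(v_n)\,,\qquad -\dv(\sigma\nabla\chi)=f\ \text{ in }\Omega(v)\,,
$$
then $\chi_n\to\chi$ in $H^1(\Omega_M)$.
\end{lemma}

\begin{proof}
Testing with $\chi_n$ shows that $(\chi_n)$ is bounded in $H_0^1(\Omega_M)$. Any weak cluster point vanishes a.e.\ outside the Lipschitz domain $\Omega(v)$ and therefore lies in $H_0^1(\Omega(v))$. It solves the equation for $\chi$, because each $\phi\in C_c^\infty(\Omega(v))$ is supported in $\Omega(v_n)$ for large $n$ and $\gamma_n\nabla\phi\to\sigma\nabla\phi$ in $L_2$. Hence $\chi_n\rightharpoonup\chi$. With all integrals taken over $\Omega_M$,
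\begin{align*}
\int\gamma_n|\nabla(\chi_n-\chi)|^2&=\langle f_n,\chi_n\rangle-2\int\gamma_n\nabla\chi\cdot\nabla\chi_n+\int\gamma_n|\nabla\chi|^2\\
&\longrightarrow\langle f,\chi\rangle-\int\sigma|\nabla\chi|^2=0\,.\qedhere
\end{align*}
\end{proof}

%%%%%%%%%%%%%%%%
\section{$H^2$-Regularity}\label{sec.h2}
%%%%%%%%%%%%%%%%

For $v\in\mathcal V$ we regard
$$
\tau:=\frac{(1,v')}{\sqrt{1+(v')^2}}\,,\qquad \nu:=\frac{(-v',1)}{\sqrt{1+(v')^2}}
$$
as vector fields on all of $\Omega(v)$, independent of $z$, and write $\partial_\tau:=\tau\cdot\nabla$ and $\partial_\nu:=\nu\cdot\nabla$. They form a positively oriented orthonormal frame, and
\begin{equation}\label{frame}
|\nabla\tau|=|\nabla\nu|\le|v''|\,.
\end{equation}

\subsection{An Estimate for Smooth Coefficients}\label{sec.smooth}

The following estimate is the core of the proof.

\begin{proposition}\label{P1}
Let $v\in\mathcal V\cap C^\infty(\bar D)$ satisfy \eqref{sign} and $\|v\|_{H^2(D)}\le\kappa$. Let $s\in C^\infty(\R)$ be monotone with $s=\sigma_1$ on $(-\infty,0]$ and $s(\infty)=\sigma_2$, and put $\gamma(x,z):=s(z-v(x))$. If $\chi\in H_0^1(\Omega(v))$ and $f:=-\dv(\gamma\nabla\chi)\in L_2(\Omega(v))$, then
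$$
W:=(p,q):=(\partial_\tau\chi,\gamma\,\partial_\nu\chi)
$$
satisfies
\begin{equation}\label{est}
\|W\|_{H^1(\Omega(v))}\le c(\kappa)\,\|f\|_{L_2(\Omega(v))}\,,
\end{equation}
with $c(\kappa)$ independent of $s$.
\end{proposition}

The terms containing $v''$ are of lower order, because $v''$ depends on one variable only.

\begin{lemma}\label{L2}
Let $v\in\mathcal V$ with $\|v\|_{H^2(D)}\le\kappa$ and let $g\in H^1(\Omega(v))$. Then, with all norms taken over $\Omega(v)$,
\begin{align}
\|v''g\|_{L_2}^2&\le c(\kappa)\,\|g\|_{L_2}\,\|g\|_{H^1}\,,\label{w1}\\
\int_D|v''(x)|\,g(x,-H)^2\,\rd x&\le c(\kappa)\,\|v''g\|_{L_2}\,\|g\|_{H^1}\,.\label{w2}
\end{align}
\end{lemma}

\begin{proof}
On a bounded interval $I$, every $\phi\in H^1(I)$ satisfies
$$
\sup_I\phi^2\le\int_I\big(|I|^{-1}\phi^2+2|\phi\phi'|\big)\,.
$$
Apply this to $G:=g\circ T_v$ on the horizontal and on the vertical segments of $\mathcal R$ to get
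\begin{align*}
\int_{\mathcal R}|v''G|^2\,\rd(x,\eta)&\le c\,\|v''\|_{L_2(D)}^2\int_{\mathcal R}|G|\,\big(|G|+|\partial_xG|\big)\,\rd(x,\eta)\,,\\
\int_D|v''(x)|\,G(x,0)^2\,\rd x&\le 2\int_{\mathcal R}|v''G|\,\big(|G|+|\partial_\eta G|\big)\,\rd(x,\eta)\,.
\end{align*}
Now use the Cauchy--Schwarz inequality and transform back by \eqref{T}, which leaves $x$ unchanged.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P1}]
\textit{Step 1: Reduction to smooth $\chi$.} We recall the following classical fact, see \cite{Ka64} or \cite[Theorem~3.2.1.2]{Gr85}: if $A$ is a symmetric, uniformly positive definite, Lipschitz continuous matrix field on a bounded convex domain, then every $w\in H_0^1$ with $\dv(A\nabla w)\in L_2$ belongs to $H^2$. Since $T_v$ and $\gamma$ are smooth, it shows that $w:=\chi\circ T_v$ lies in $H^2(\mathcal R)\cap H_0^1(\mathcal R)$.

The partial sums $w_N$ of the double sine series of $w$ are smooth, vanish on $\partial\mathcal R$, and satisfy $w_N\to w$ in $H^1(\mathcal R)$ and $\Delta w_N\to\Delta w$ in $L_2(\mathcal R)$. By orthogonality, $\|\nabla^2\phi\|_{L_2(\mathcal R)}=\|\Delta\phi\|_{L_2(\mathcal R)}$ for finite sine sums $\phi$, so $w_N\to w$ in $H^2(\mathcal R)$. Both sides of \eqref{est} depend continuously on $\chi\in H^2(\Omega(v))$. We may therefore assume that $\chi$ is smooth up to the boundary.

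\smallskip
\noindent\textit{Step 2: A first-order system.} The vector fields
$$
\gamma\nabla\chi=\gamma p\,\tau+q\,\nu\qquad\text{and}\qquad(-\partial_z\chi,\partial_x\chi)=p\,\nu-\gamma^{-1}q\,\tau
$$
have divergence $-f$ and $0$, respectively. Since $\partial_\tau\gamma=0$, this means that
\begin{align*}
\gamma\,\partial_\tau p+\partial_\nu q&=-f-\gamma p\dv\tau-q\dv\nu\,,\\
\gamma\,\partial_\nu p-\partial_\tau q&=q\dv\tau-\gamma p\dv\nu\,.
\end{align*}
No derivative of $\gamma$ appears. Square the two equations, add them, and divide by $\gamma$. In view of \eqref{frame}, the result is
\begin{equation}\label{point}
\gamma|\nabla p|^2+\gamma^{-1}|\nabla q|^2+2J\le c\,\big(f^2+|v''W|^2\big)\,,
\end{equation}
where $J:=\partial_\tau p\,\partial_\nu q-\partial_\nu p\,\partial_\tau q=\partial_xp\,\partial_zq-\partial_zp\,\partial_xq$.

\smallskip
\noindent\textit{Step 3: The Jacobian.} By Green's formula,
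$$
2\int_{\Omega(v)}J\,\rd(x,z)=\oint_{\partial\Omega(v)}(p\,\rd q-q\,\rd p)\,,
$$
the boundary being traversed counterclockwise. On each side the tangential derivative of $\chi$ vanishes.
\begin{itemize}
\item On the top, $p=0$, and there is no contribution.
\item On the side $x=\pm L$, we have $\partial_z\chi=0$ and hence $q=-v'(\pm L)\gamma p$. This side contributes
$$
\mp v'(\pm L)\int_{-H}^{v(\pm L)+d}\big(p^2\,\partial_z\gamma\big)(\pm L,z)\,\rd z\,,
$$
which is non-negative by \eqref{sign}, because $(\sigma_2-\sigma_1)\,\partial_z\gamma\ge0$.
\item On the bottom, $\partial_x\chi=0$, and $\gamma=\sigma_1$ because $v\ge-H$. Hence $p=v'q/\sigma_1$ and $p\,\rd q-q\,\rd p=-\sigma_1^{-1}v''q^2\,\rd x$.
\end{itemize}
Integrating \eqref{point} over $\Omega(v)$ thus gives
\begin{equation}\label{int}
\|\nabla W\|_{L_2}^2\le c\,\Big(\|f\|_{L_2}^2+\|v''W\|_{L_2}^2+\int_D|v''(x)|\,q(x,-H)^2\,\rd x\Big)\,.
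\end{equation}

\smallskip
\noindent\textit{Step 4: Conclusion.} Put $X:=\|W\|_{H^1}$ and $F:=\|f\|_{L_2}$. Testing the equation with $\chi$ and using Poincar\'e's inequality, we find $\|W\|_{L_2}\le cF$. So \eqref{int} and Lemma~\ref{L2} yield
$$
X^2\le c(\kappa)\,\big(F^2+FX+F^{1/2}X^{3/2}\big)\,,
$$
and $X\le c(\kappa)F$ by Young's inequality.
\end{proof}

\subsection{$H^2$-Regularity and $H^2$-Estimates for $v\in\bar{\mathcal S}$}\label{sec.gen}

We now let the smoothing of the coefficient and that of the graph disappear simultaneously.

\begin{proposition}\label{P2}
Let $v\in\bar{\mathcal S}$ with $\|v\|_{H^2(D)}\le\kappa$. If $\chi\in H_0^1(\Omega(v))$ and $f:=-\dv(\sigma\nabla\chi)\in L_2(\Omega(v))$, then $W:=(p,q):=(\partial_\tau\chi,\sigma\partial_\nu\chi)$ belongs to $H^1(\Omega(v),\R^2)$, each $\chi_i$ belongs to $H^2(\Omega_i(v))$, and
$$
\|W\|_{H^1(\Omega(v))}+\|\chi_1\|_{H^2(\Omega_1(v))}+\|\chi_2\|_{H^2(\Omega_2(v))}\le c(\kappa)\,\|f\|_{L_2(\Omega(v))}\,.
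$$
\end{proposition}

\begin{proof}
Let $P_n$ be the polynomial which has the same value and slope as $v$ at $-L$ and for which $P_n''$ is the $L_2(D)$-projection of $v''$ onto the polynomials of degree at most $n$. Then $P_n\to v$ in $H^2(D)$, and $P_n'(L)=v'(L)$ since $P_n''$ and $v''$ have the same integral. Hence $v_n:=P_n+\|P_n-v\|_{L_\infty(D)}$ satisfies \eqref{sign} and
$$
v_n\ge v\ge-H\,,\qquad v_n\to v\ \text{ in }H^2(D)\,.
$$
Fix a monotone $s\in C^\infty(\R)$ with $s=\sigma_1$ on $(-\infty,0]$ and $s=\sigma_2$ on $[1,\infty)$. Then $\gamma_n(x,z):=s\big(n(z-v_n(x))\big)$ converges to $\sigma$ off the graph of $v$.

Extend $f$ by zero, let $\chi^n\in H_0^1(\Omega(v_n))$ solve $-\dv(\gamma_n\nabla\chi^n)=f$ in $\Omega(v_n)$, and let $W^n$ be the corresponding pair from Proposition~\ref{P1}. Since $\Omega(v)\subset\Omega(v_n)$, that proposition gives
$$
\|W^n\|_{H^1(\Omega(v))}\le c(2\kappa)\,\|f\|_{L_2(\Omega(v))}
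$$
for large $n$. Moreover, $W^n\to W$ in $L_2(\Omega(v))$, by Lemma~\ref{Lstab}, the uniform convergence of $v_n'$, and the bounded convergence of $\gamma_n$. So $W$ lies in $H^1(\Omega(v),\R^2)$ and obeys the same bound.

On the open set $\Omega_i(v)$ we have $\nabla\chi=p\,\tau+\sigma_i^{-1}q\,\nu$. The product rule for $H^1$-functions and \eqref{frame} give
$$
|\nabla^2\chi_i|\le c\,\big(|\nabla W|+|v''W|\big)\quad\text{a.e.\ in }\Omega_i(v)\,.
$$
By \eqref{w1}, the $L_2$-norm of the right-hand side is at most $c(\kappa)\|W\|_{H^1(\Omega(v))}$. Together with the energy estimate $\|\chi\|_{H^1(\Omega(v))}\le c\|f\|_{L_2(\Omega(v))}$, this proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1}]
By Lemma~\ref{L1}, $\psi_u$ exists and is unique, and Proposition~\ref{P2} applies to $\chi_u=\psi_u-h_u$ with $f=f_u$. With \eqref{ha} and \eqref{hc}, this gives $\psi_{u,i}\in H^2(\Omega_i(u))$ and the bound in (b). In particular, $\Delta\psi_{u,i}=0$ a.e.\ in $\Omega_i(u)$. The functions $\chi_u$ and $\sigma\partial_\nu\chi_u$ lie in $H^1(\Omega(u))$ and thus have no jump across $\Sigma(u)$, so \eqref{psib} follows from \eqref{hb}. Finally, \eqref{psic} holds because $\chi_u\in H_0^1(\Omega(u))$.
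\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm2}]
Since $u_n\to u$ uniformly, $\sigma^{u_n}\to\sigma^u$ a.e., and \eqref{hcont} implies that $\dv(\sigma^{u_n}\nabla h_{u_n})\to\dv(\sigma^u\nabla h_u)$ in $H^{-1}(\Omega_M)$. So \eqref{y1} follows from \eqref{chi} and Lemma~\ref{Lstab}. Extending $\psi_v$ by $h_v$ outside $\Omega(v)$, we obtain $\psi_{u_n}\to\psi_u$ in $H^1(\Omega_M)$. As $U_i\subset\Omega_i(u_n)$ for large $n$, Theorem~\ref{Thm1}~(b) then gives \eqref{y2}.

On $Q:=D\times(0,d)$, put $E_n(x,\eta):=\nabla\psi_{u_n}(x,u_n(x)+\eta)$ and define $E$ likewise with $u$. Then
$$
\|E_n-E\|_{L_2(Q)}\le\|\nabla\psi_{u_n}-\nabla\psi_u\|_{L_2(\Omega_M)}+\|\nabla\psi_u(x,u_n(x)+\eta)-E\|_{L_2(Q)}\,.
$$
The last term tends to zero, as one sees by approximating $\nabla\psi_u$ in $L_2(\Omega_M)$ by uniformly continuous functions, the shears being measure preserving. By Theorem~\ref{Thm1}~(b), $(E_n)$ is bounded in $H^1(Q)$, so $E_n\rightharpoonup E$ in $H^1(Q)$. The trace operator from $H^1(Q)$ to $L_r(\partial Q)$ is compact for $r<\infty$, and \eqref{y3} follows.
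\end{proof}

%%%%%%%%%%%%%%%%
\appendix
\section{Necessity of the Condition \eqref{sign}}\label{sec.nec}
%%%%%%%%%%%%%%%%

If the interface is straight near its endpoint, the correct sign can be read off from the classical corner singularities \cite{Ke71}.

\begin{remark}
Let $u(x)=a(x-L)$ near $L$, and write $(x,z)=(L-\rho\sin\theta,-\rho\cos\theta)$ with $\theta\in(0,\pi)$. Near $(L,0)$, the layer $\Omega_1(u)$ is the sector $\theta<\omega$, where $\cot\omega=a$. For $\mu\in(0,1]$, the function
$$
\rho^\mu\,\frac{\sin(\mu\theta)}{\sin(\mu\omega)}\quad(\theta<\omega)\,,\qquad
\rho^\mu\,\frac{\sin(\mu(\pi-\theta))}{\sin(\mu(\pi-\omega))}\quad(\theta>\omega)
$$
is harmonic in each sector and vanishes for $x=L$. It satisfies \eqref{psib} exactly when
$$
\sigma_1\cot(\mu\omega)+\sigma_2\cot(\mu(\pi-\omega))=0\,.
$$
The left-hand side tends to $+\infty$ as $\mu\to0$ and equals $(\sigma_1-\sigma_2)a$ at $\mu=1$. If $(\sigma_1-\sigma_2)a<0$, there is thus a root $\mu\in(0,1)$, and with it a local $H^1$-solution which is not piecewise $H^2$.
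\end{remark}

For a general interface we use Picone's identity to show that a positive solution cannot decay at the endpoint as fast as piecewise $H^2$-regularity would require.

\begin{proof}[Proof of Proposition~\ref{Pnec}]
After a reflection in $x$ we may assume that $(\sigma_1-\sigma_2)a<0$, where $a:=u'(L)$. The variational solution $\psi:=\psi_u$ exists by the Lax--Milgram theorem. Suppose that $\psi_i\in H^2(\Omega_i(u))$ for $i=1,2$. Then $\psi$ is continuous in $\Omega(u)$. Near $(L,0)$ both layers are Lipschitz and $h_u(L,0)=0$, so Sobolev's embedding gives, near this point,
\begin{equation}\label{decay}
|\psi(x,z)|\le C_\alpha\,|(x-L,z)|^\alpha\qquad\text{for every }\alpha\in(0,1)\,.
\end{equation}
Since $h_u\ge0$, with $h_u=d^2$ on the top, the weak maximum principle shows that $0\le\psi\not\equiv0$. By Harnack's inequality \cite[Theorem~8.20]{GT01}, a non-negative weak solution to \eqref{psia} is either identically zero or locally bounded away from zero. Hence $w:=-\log\psi$ is continuous and locally $H^1$ in $\Omega(u)$.

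Testing \eqref{psia} with $\phi^2/\psi$, where $\phi\in C_c^\infty(\Omega(u))$, shows that the integral of $\sigma\big(2\phi\nabla\phi\cdot\nabla w+\phi^2|\nabla w|^2\big)$ vanishes. By density and Fatou's lemma,
\begin{equation}\label{picone}
\int_{\Omega(u)}\sigma|\nabla\phi+\phi\nabla w|^2\,\rd(x,z)\le\int_{\Omega(u)}\sigma|\nabla\phi|^2\,\rd(x,z)\,,\qquad\phi\in H_0^1(\Omega(u))\,.
\end{equation}

Near $(L,0)$ we use the coordinates $(t,\theta)$, with $t$ large and $\theta\in(0,\pi)$, given by
$$
x=L-e^{-t}\sin\theta\,,\qquad z-u(x)+a(x-L)=-e^{-t}\cos\theta\,.
$$
Then $\sigma=\sigma_1$ for $\theta<\omega$ and $\sigma=\sigma_2$ for $\theta>\omega$, where $\cot\omega=a$. The numbers $A:=\int_0^\pi\sigma\sin^2\theta\,\rd\theta$ and $B:=\int_0^\pi\sigma\cos^2\theta\,\rd\theta$ satisfy
$$
B-A=(\sigma_1-\sigma_2)\sin\omega\cos\omega=\frac{(\sigma_1-\sigma_2)a}{1+a^2}<0\,,
$$
so we can fix $K>1$ with $KB<A$. The change of coordinates is the composition of a conformal map, which preserves both integrals in \eqref{picone}, and of a shear whose differential tends to the identity as $x\to L$. Hence there is $t_0$ such that
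$$
\iint\sigma\,(\partial_t\phi+\phi\,\partial_tw)^2\,\rd t\,\rd\theta\le K\iint\sigma\,\big((\partial_t\phi)^2+(\partial_\theta\phi)^2\big)\,\rd t\,\rd\theta
$$
for all $\phi\in H_0^1(\Omega(u))$ supported in $\{t\ge t_0-1\}$. Given $T>0$, choose
$$
\phi:=\big(1-\operatorname{dist}(t,[t_0,t_0+T])\big)_+\sin\theta\,.
$$
On the left we keep only $t\in(t_0,t_0+T)$ and use the Cauchy--Schwarz inequality in $t$. After division by $T$,
$$
\int_0^\pi\sigma\sin^2\theta\,\Big(\frac{w(t_0+T,\theta)-w(t_0,\theta)}{T}\Big)^2\,\rd\theta\le K\,\frac{2A+(T+2)B}{T}\,.
$$
By \eqref{decay}, $\liminf_{t\to\infty}w(t,\theta)/t\ge1$ for every $\theta\in(0,\pi)$. Letting $T\to\infty$, Fatou's lemma gives $A\le KB$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%
\end{document}
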